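# Cooperative amplification of non-reciprocity in the emission of a qubit array

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit array relaxing into a non-reciprocal solid-state bath emits differently at its two ends, and simulations of up to nine qubits indicate that this asymmetry grows with the number $N$ of qubits. In this work, we derive the large-$N$ emission pattern from the full many-body master equation, with controlled errors, up to any fixed fraction of the superradiant delay time. We treat couplings that decay with distance as $r^{-s}$, with $0\le s\le 1/2$, which includes waveguides and magnetic films. We prove that any fixed imbalance between right- and left-moving couplings, however small, drives the emission contrast between the two ends to $\pm1$. For a reciprocal bath the contrast tends to zero, and the crossover occurs at an imbalance of order $1/\ln N$. The peak asymmetry scales as $N^{1-s+o(1)}$ and the peak total rate as $N^{2-s+o(1)}$, which are the largest exponents allowed in any state. The results hold away from Bragg resonance, and they allow for finite temperature, dephasing, inhomogeneous broadening and positional disorder.

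## I. Introduction

Directional couplings between quantum emitters are a basic resource for quantum networks [1]. They are usually obtained by tuning the coherent and dissipative interactions mediated by a reservoir until they cancel in one direction [2]. Spin defects near a magnetic material offer a setting in which both interactions arise at equilibrium [3].

Li and Flebus [4] showed that a bath lacking inversion and time-reversal symmetry can make the two ends of an inverted qubit array relax differently, and they proposed this asymmetry as a probe of symmetry breaking. They worked out the case $N=2$ and found numerically that the asymmetry increases over $N=5,7,9$. This leaves open how large the asymmetry can become, whether one-sided emission needs fine tuning, and whether the probe survives disorder, which by itself makes the two ends inequivalent.

These questions concern the dynamics of an extended inverted ensemble, for which few controlled results exist. The classic theory of superfluorescence describes the initial stage as a linear amplifier, taking linearization and the decoupling of counter-propagating waves as approximations [5]. A recent analytical theory of the burst uses a self-consistent mean inversion [6]. A solution with proven large-$N$ accuracy exists for the permutation-symmetric Dicke model [7], which has no spatial structure. Chiral and symmetric waveguides have been solved in a limit of fixed optical depth [8], where the gain stays finite.

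Directional bursts have been studied theoretically [9] and observed [10,11], and semiclassical simulations support an $N^2$ peak rate in disordered waveguides [12]. The largest decay rate over all states obeys rigorous scaling laws [13,14]. Whether that rate is reached from the inverted state is listed as open in Ref. [14].

Here we obtain the emission rates of individual qubits from the master equation itself, for gains up to $N^{\xi}$ with any $\xi<1$. The amplifier picture is that of Refs. [5]. Our contribution is to prove that it holds in this whole range, for two unequal counter-propagating channels and for the algebraic couplings of a film. The main step is to show that the strong wave does not seed the weak one through the spin nonlinearity. For the ferromagnet of Ref. [4], it follows that every nonzero Dzyaloshinskii–Moriya (DM) interaction produces asymptotically one-sided emission, with peak asymmetry $N^{1/2+o(1)}$. We also answer the question of Ref. [14], at the level of exponents, for the arrays considered here.

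The paper is laid out as follows. Section II defines the model. Section III states and proves the emission law. Section IV draws its consequences for sensing, and Sec. V applies them to a ferromagnetic film. Section VI discusses the scope of the results.

## II. Model

In this Section, we specify the dynamics and our two assumptions. We consider $N$ qubits, labeled from left to right and prepared in the fully excited state $|E\rangle$. Let $q_\alpha=\sigma^-_\alpha\sigma^+_\alpha$ project on the ground state of qubit $\alpha$, so that $\sigma^z_\alpha=1-2q_\alpha$. The density matrix obeys $\dot\rho=\mathcal L\rho$, with

$$
\begin{aligned}
\mathcal L\rho={}&-\tfrac i2\sum_{\alpha\beta}J_{\alpha\beta}[\sigma^+_\alpha\sigma^-_\beta,\rho]
+(1+\bar n)\sum_{\alpha\beta}\gamma_{\alpha\beta}\big(\sigma^-_\beta\rho\sigma^+_\alpha-\tfrac12\{\sigma^+_\alpha\sigma^-_\beta,\rho\}\big)\\
&+\bar n\sum_{\alpha\beta}\gamma_{\alpha\beta}\big(\sigma^+_\alpha\rho\sigma^-_\beta-\tfrac12\{\sigma^-_\beta\sigma^+_\alpha,\rho\}\big)
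+\sum_\alpha\gamma^{d}_\alpha\big(q_\alpha\rho q_\alpha-\tfrac12\{q_\alpha,\rho\}\big).
\end{aligned}\tag{1}
$$

Here $J$ is Hermitian, $\gamma$ is positive semidefinite, $\bar n$ is the thermal occupation of the bath, and $\gamma^d_\alpha$ are dephasing rates. The quantities $\bar n$, $\gamma^d_\alpha$, $\gamma_{\alpha\alpha}$ and the detunings $J_{\alpha\alpha}/2$ are arbitrary, but bounded independently of $N$. The model of Ref. [4] has $\bar n=\gamma^d_\alpha=0$.

Define $K=(\gamma+iJ)/2$ and the field $\Phi_\alpha=\sum_{\beta\ne\alpha}K_{\alpha\beta}\sigma^-_\beta$. The adjoint generator acts as

$$
\mathcal L^\dagger\sigma^-_\alpha=\sigma^z_\alpha\Phi_\alpha-\hat K_\alpha\sigma^-_\alpha,\tag{2}
$$

$$
\mathcal L^\dagger q_\alpha=\sigma^+_\alpha\Phi_\alpha+\Phi^\dagger_\alpha\sigma^-_\alpha+\gamma_{\alpha\alpha}[1+\bar n-(1+2\bar n)q_\alpha],\tag{3}
$$

where $\hat K_\alpha=K_{\alpha\alpha}+\bar n\gamma_{\alpha\alpha}+\gamma_\alpha^d/2$. The emission rate of qubit $\alpha$ is $\mathcal R_\alpha=\dot p_\alpha$, with $p_\alpha=\langle q_\alpha\rangle$. It is unchanged by local rephasings of the $\sigma^-_\alpha$.

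Our first assumption is that, after such a rephasing, the couplings are outgoing waves:

$$
K_{\alpha\beta}=A_\pm\frac{e^{\pm i(\theta_\alpha-\theta_\beta)}}{|\alpha-\beta|^{s}}+O\!\left(\frac1{|\alpha-\beta|}\right),\qquad \pm=\operatorname{sgn}(\alpha-\beta).\tag{4}
$$

Here $0\le s\le1/2$, the $\theta_\alpha$ are real propagation phases, and $A_\pm=|A_\pm|e^{i\psi}$ with $|\psi|\le\pi/4$. The amplitudes may depend on $N$, provided that $\max|A_\pm|$ stays between two positive constants.

Our second assumption excludes Bragg reflection. For every interval $I$ of consecutive sites,

$$
\Big|\sum_{\alpha\in I}e^{2i\theta_\alpha}\Big|\le C\sqrt{|I|\ln N}.\tag{5}
$$

Throughout, $C$ and $c$ denote positive constants independent of $N$. We verify both assumptions for concrete arrays in Secs. IV and V.

## III. Non-reciprocal emission

In this Section, we state the emission law and then prove it. Let $\nu=1-s$ and $c_\psi=\cos[\psi/(1+\nu)]$. Define the gain exponents

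$$
\varphi_\pm(j,t)=b_\pm\,(j^\nu t)^{\frac1{1+\nu}},\qquad
b_\pm=\Big(1+\frac1\nu\Big)c_\psi\big[\Gamma(1+\nu)|A_\pm|\big]^{\frac1{1+\nu}}.\tag{6}
$$

The delay time, at which the larger end-to-end gain $e^{2\varphi_\pm(N,t)}$ equals $N$, is

$$
t_N=N^{-\nu}\left(\frac{\ln N}{2\max b_\pm}\right)^{1+\nu}.\tag{7}
$$

**Theorem.** Assume Eqs. (4) and (5). Fix $0<\xi_0<1$ and $\epsilon_1>0$, and let $T=\xi_0^{1+\nu}t_N$. Write $\varphi_+=\varphi_+(\alpha,t)$ and $\varphi_-=\varphi_-(N+1-\alpha,t)$. As $N\to\infty$, uniformly in $\alpha$, in $t\le T$ and in the amplitudes,

$$
|\mathcal R_\alpha(t)|\le N^{o(1)}\big(1+N^{-s}e^{2\max(\varphi_+,\varphi_-)}\big).\tag{8}
$$

Wherever $2\varphi_+\ge\max(2\varphi_-,\,s\ln N)+\epsilon_1\ln N$, we have

$$
\boxed{\;\mathcal R_\alpha(t)=[1+o(1)]\,\frac{(1+\bar n)\,\varphi_+\,e^{2\varphi_+}}{2\pi(1+\nu)^2c_\psi\,\alpha\,t}\;}\tag{9}
$$

The mirror statement holds with $\varphi_+\leftrightarrow\varphi_-$ and with $N+1-\alpha$ in the denominator.

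To prove this, we stop the evolution once a small fraction of the qubits has decayed, and we bound each traveling field by its own linear gain. We then show that stopping almost never occurs, and we compute the rate.

### A. Truncated dynamics

Set

$$
\Lambda=N^\nu,\qquad\kappa=\Lambda/\sqrt N\ge1,\qquad\delta=N^{-[1-\max(\xi_0,1/2)]/4},\qquad M=\lfloor\delta^2N\rfloor .
$$

For numbers, $x\prec y$ means $|x|\le N^\epsilon y$ for every $\epsilon>0$ and all large $N$. The rows and columns of $K$ have $\ell^1$ norm at most $C\Lambda$ and $\ell^2$ norm $\prec\kappa$. Moreover,

$$
T\prec1/\Lambda,\qquad\kappa\sqrt M\le\delta\Lambda .\tag{10}
$$

Let $Q=\sum_\alpha q_\alpha$, and let $\Pi$ project on $Q\le M$. The truncated state $\tilde\rho$ starts from $|E\rangle$ and obeys

$$
\dot{\tilde\rho}=\Pi(\mathcal L\tilde\rho)\Pi=\mathcal L\tilde\rho-\mathcal J .\tag{11}
$$

This evolution discards the emission jumps out of the sector $Q=M$. Thus $\tilde\rho$ is positive, commutes with $Q$, and has trace at most one. The discarded term satisfies $\mathcal J\ge0$ and $\operatorname{Tr}\mathcal J\le CN^2\operatorname{Tr}(\tilde\rho\,1_{Q=M})$. In the proof, averages refer to $\tilde\rho$, we write $\Psi=\tilde\rho^{1/2}$, and $\|X\Psi\|$ is the Hilbert–Schmidt norm.

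We use an operator version of the stochastic domination of random-matrix theory [15]. Call $B$ *$k$-local* if it is a sum of terms acting on at most $k$ qubits each, and $\|B\|\le N^k$. For an operator $X$, write $X\prec x$ if, for all fixed $k,\epsilon,D$ and all large $N$,

$$
\|XB\Psi\|+\|X^\dagger B\Psi\|\le N^\epsilon x\,\|B\Psi\|+N^{-D}\quad\text{for every $k$-local }B.\tag{12}
$$

All such bounds are uniform in sites and times. They can be summed over polynomially many terms, and they survive multiplication by bounded single-qubit operators. Every operator to which we apply them is $k$-local for some fixed $k$.

**Lemma 1.** Let $O$ be $\sigma^+$, $\sigma^-$ or $q$. If $G_\mu\prec y_\mu$ and $G_\mu$ acts trivially on qubit $\mu$, then $\sum_\mu O_\mu G_\mu\prec\sqrt M\,\|y\|_2$.

*Proof.* Any $\Psi'$ with range in $Q\le M+C$ obeys $\sum_\mu\|q_\mu\Psi'\|^2\le(M+C)\|\Psi'\|^2$. For $O=\sigma^+$ or $q$, Eq. (12) gives $\|G_\mu O_\mu B\Psi\|\le N^\epsilon y_\mu\|q_\mu B\Psi\|+N^{-D}$, and we apply the Cauchy–Schwarz inequality. For $O=\sigma^-$, the vector $\sum_\mu\sigma^-_\mu G_\mu B\Psi$ has range in $Q\le M+C$. Its overlap with any such $\Psi'$ is at most $\sum_\mu\|q_\mu\Psi'\|\,\|G_\mu B\Psi\|$, and we conclude in the same way. The adjoint sums have the same form. ∎

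Write $\mathcal D=\partial_t+\mathcal L^\dagger$.

**Lemma 2.** Let $X(t')=\sum_\alpha X_\alpha(t')$ be a sum of single-qubit operators, and let $x\ge1$ and $t\le T$. Suppose that $\langle E|X(0)|E\rangle\prec x$ and that, for $t'\le t$,

$$
\sum_\alpha\|X_\alpha\|^2\prec x^2,\qquad\sum_\alpha\|\dot X_\alpha\|^2\prec\Lambda^2x^2,\qquad\mathcal DX\prec y .
$$

Then $X\prec x+y/\Lambda$ at all times $t'\le t$.

*Proof.* We may take $X$ Hermitian and absorb the factors $N^\epsilon$ of the numerical hypotheses into $x$. Define $h$ by $h^{2k}=\langle X^{2k}\rangle+x^{2k}$. In $|E\rangle$ the $X_\alpha$ are independent, so Hoeffding's inequality gives $h(0)\le C_kx$.

The generator $\mathcal L^\dagger$ is a sum of maps $\mathcal L_{\alpha\beta}$ that involve only qubits $\alpha,\beta$ and annihilate the identity. Their norms $\ell_{\alpha\beta}$ have row and column sums at most $C\Lambda$. Split $X=X'+X_0$, where $X_0$ is the part acting on $\alpha,\beta$. Since $X'$ commutes with all operators on these qubits, the binomial expansion gives

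$$
\mathcal L_{\alpha\beta}(X^{2k})-2kX^k\mathcal L_{\alpha\beta}(X)X^{k-1}=\sum_{n\le2k-2}X'^{\,n}V_n,\qquad\|V_n\|\le C_k\ell_{\alpha\beta}\|X_0\|^{2k-n}.
$$

The terms with $n=2k-1$ have canceled, and each $V_n$ acts on $\alpha,\beta$ only. Because $|X'|\le|X|+2x$ and these operators commute, the average of the right-hand side has modulus at most $C_k\ell_{\alpha\beta}\|X_0\|^2h^{2k-2}$.

The same expansion applies to the time derivative of each $X_\alpha$, with $\|X_\alpha\|\|\dot X_\alpha\|$ in place of $\ell_{\alpha\beta}\|X_0\|^2$. The term $-\mathcal J$ can only lower $\langle X^{2k}\rangle$. Summing over sites,

$$
\frac{d\,h^{2k}}{dt'}\le2k\|X^k\Psi\|\,\|(\mathcal DX)X^{k-1}\Psi\|+C_k\Lambda x^2h^{2k-2}.
$$

Hence $\dot h\le N^\epsilon y+C_k\Lambda x$, and $h\prec x':=x+y/\Lambda$ for every $k$.

Let $P$ project on $|X|\le N^\epsilon x'$. By Markov's inequality, $\|(1-P)\Psi\|$ is smaller than any power of $1/N$. A $k$-local $B$ changes an eigenvalue of $X$ by at most $2kx$, so $\|XBP\Psi\|\le(N^\epsilon x'+2kx)\|BP\Psi\|$. These two facts give Eq. (12). ∎

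### B. Linear propagator

Let $w_j=\Gamma(j-s)/\Gamma(j)=j^{-s}+O(1/j)$ for $j\ge1$. This sequence is positive and non-increasing. Define $W_{\alpha\beta}=A_+w_{\alpha-\beta}$ for $\alpha>\beta$, and $W_{\alpha\beta}=0$ otherwise. The entries $U_j(t)=(e^{tW})_{\alpha,\alpha-j}$ have the generating function

$$
\sum_jU_j(t)\zeta^j=\exp\big[a\,t\,\zeta(1-\zeta)^{-\nu}\big],\qquad a=\Gamma(\nu)A_+.\tag{13}
$$

Take $\omega=\mu\ln N/N$, with $\mu_0\le\mu\le1/\mu_0$ and $\mu_0>0$ fixed. On the circle $|\zeta|=1-\omega$, let $\vartheta=\arg(1-\zeta)$, so that $|1-\zeta|\ge\omega/\cos\vartheta$. Concavity of $\ln\cos$ gives $\cos^\nu\!\vartheta\,\cos(\psi-\nu\vartheta)\le c_\psi^{1+\nu}$. Since $\zeta(1-\zeta)^{-\nu}=(1-\zeta)^{-\nu}+O(1)$, the function (13) is bounded on this circle by $Ce^{mt}$, where $m=|a|c_\psi^{1+\nu}\omega^{-\nu}$.

Now $\dot U$ is the convolution of $A_+w$ with $U$, and $(1-\omega)^j\sim e^{-\omega j}$ for $j\le N$. Parseval's identity therefore gives the first of the bounds

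$$
\Big(\sum_{j\le N}e^{-2\omega j}|\dot U_j(t)|^2\Big)^{1/2}\prec\kappa e^{mt},\qquad\sum_{j\le N}e^{-\omega j}|U_j(t)|\prec e^{mt}.\tag{14}
$$

The second follows by time integration, the Cauchy–Schwarz inequality and $\sqrt N\kappa T\prec1$.

Put $\Omega(\alpha,t)=e^{\omega\alpha+mt}$. The infimum of $\ln\Omega$ over $\omega>0$ is exactly $\varphi_+(\alpha,t)$. We have $\ln\Omega/\ln N=\mu\alpha/N+B_t\mu^{-\nu}$ with $0\le B_t\le C$, so restricting $\mu$ as above raises this infimum by only $O(\mu_0^\nu)\ln N$. Since $\mu_0$ is arbitrary, a bound $\prec x\,\Omega(\alpha,t)$ valid for all such $\mu$ implies a bound $\prec x\,e^{\varphi_+(\alpha,t)}$.

### C. Decoupling of the two directions

Introduce

$$
u_\alpha=e^{-i\theta_\alpha}\sigma^-_\alpha,\qquad v_\alpha=e^{-2i\theta_\alpha}\sigma^z_\alpha,\qquad z_\alpha=e^{-3i\theta_\alpha}\sigma^+_\alpha ,
$$

together with the right- and left-moving fields

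$$
E_\alpha=(Wu)_\alpha,\qquad\tilde E_\alpha=A_-\sum_{\beta>\alpha}w_{\beta-\alpha}e^{i\theta_\beta}\sigma^-_\beta .
$$

By Eq. (4), $\Phi_\alpha=e^{i\theta_\alpha}E_\alpha+e^{-i\theta_\alpha}\tilde E_\alpha+\sum_{\beta\ne\alpha}K^0_{\alpha\beta}\sigma^-_\beta$, where $K^0$ has absolute row and column sums $O(\ln N)$. Equations (2) and (3) become

$$
\begin{aligned}
\mathcal L^\dagger u_\alpha&=E_\alpha+S_\alpha,\qquad S_\alpha=-2q_\alpha E_\alpha+v_\alpha\tilde E_\alpha+r_\alpha,\\
\mathcal L^\dagger v_\alpha&=-2\big(e^{-i\theta_\alpha}\sigma^+_\alpha E_\alpha+e^{-3i\theta_\alpha}\sigma^-_\alpha E^\dagger_\alpha+z_\alpha\tilde E_\alpha+u_\alpha\tilde E^\dagger_\alpha\big)+O(\ln N),\\
\mathcal L^\dagger z_\alpha&=e^{-4i\theta_\alpha}\sigma^z_\alpha E^\dagger_\alpha+v_\alpha\tilde E^\dagger_\alpha+O(\ln N).
\end{aligned}\tag{15}
$$

The errors are in operator norm, and $r_\alpha=e^{-i\theta_\alpha}\big(\sigma^z_\alpha\sum_{\beta\ne\alpha}K^0_{\alpha\beta}\sigma^-_\beta-\hat K_\alpha\sigma^-_\alpha\big)$.

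The key feature of Eq. (15) is that $\tilde E$ always multiplies one of $u,v,z$. The left-moving field only rotates these three variables into one another. We exploit this through the following statement, for $Y\ge1$:

$$
\mathsf H(Y):\qquad\sum_{\beta\in I}O_\beta\prec Y\sqrt{|I|}\;\Omega(\alpha,t)
$$

for $O=u,v,z$, all $t\le T$, all $\alpha$, and all intervals $I\subset[1,\alpha]$. The statement $\mathsf H(\sqrt N)$ is trivial. We show in four steps that $\mathsf H(Y)$ implies $\mathsf H(1+\delta Y)$.

*Step 1: weighted sums.* Call a sequence $f\ge0$ admissible if it is supported on an interval in $[1,\alpha]$ and is non-decreasing there. Order its values as $f_{(1)}\ge f_{(2)}\ge\cdots$. Then $f=\sum_l(f_{(l)}-f_{(l+1)})1_{I_l}$, with intervals $I_l$ of length $l$, and

$$
\sum_l(f_{(l)}-f_{(l+1)})\sqrt l\le\sum_lf_{(l)}/\sqrt l\le\|f\|_2\sqrt{1+\ln N}.\tag{16}
$$

Thus $\mathsf H(Y)$ gives $\sum_\beta f_\beta O_\beta\prec Y\|f\|_2\Omega$. In particular, $E_\alpha\prec Y\kappa\Omega(\alpha,t)$.

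*Step 2: nonlinear terms.* For admissible $f$, exchange the sums:

$$
\sum_\beta f_\beta O_\beta\tilde E_\beta=A_-\sum_{\beta'}e^{i\theta_{\beta'}}\sigma^-_{\beta'}\sum_{\beta<\beta'}f_\beta w_{\beta'-\beta}O_\beta .
$$

The inner weights are again admissible. Step 1, Lemma 1 and Eq. (10) give

$$
\sum_\beta f_\beta O_\beta\tilde E_\beta\prec\sqrt M\,Y\Omega\Big(\sum_{\beta<\beta'}f_\beta^2w^2_{\beta'-\beta}\Big)^{1/2}\prec\delta\Lambda Y\|f\|_2\Omega .\tag{17}
$$

The same bound holds with $\tilde E^\dagger$.

Lemma 1 also gives $\sum f_\beta q_\beta E_\beta\prec\sqrt M\|f\|_2Y\kappa\Omega$. Finally, collect the coefficient of each $\sigma^-_{\beta'}$ in $\sum f_\beta r_\beta$. By the Schur test, the norms of these coefficients form a vector of length $O(\ln N)\|f\|_2$, so this sum is $\prec\sqrt M\|f\|_2$. Altogether,

$$
\sum_\beta f_\beta S_\beta\prec\delta\Lambda Y\|f\|_2\,\Omega(\alpha,t).\tag{18}
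$$

*Step 3: the field.* For fixed $\alpha$ and $t$, define

$$
X(t')=\big(We^{(t-t')W}u\big)_\alpha=\sum_\beta g_\beta(t')u_\beta,\qquad X(t)=E_\alpha .\tag{19}
$$

Its initial mean vanishes. Equation (14) gives $\|g\|_2\prec\kappa\Omega(\alpha,t)$, and $\|\dot g\|_2=\|gW\|_2\le C\Lambda\|g\|_2$. The linear terms cancel in $\mathcal DX$, so Eqs. (18) and (14) yield

$$
\mathcal DX=\sum_{j<\alpha}U_j(t-t')\,(WS)_{\alpha-j}\prec\delta\Lambda Y\kappa\,\Omega(\alpha,t).
$$

Lemma 2 now gives $X(t')\prec(1+\delta Y)\kappa\Omega(\alpha,t)$, and hence the same bound for $E_\alpha$.

*Step 4: closing the loop.* Apply Lemma 2 to $\sum_{\beta\in I}O_\beta$. Its initial mean vanishes for $u$ and $z$, and is $\prec\sqrt{|I|}$ for $v$ by Eq. (5). By Step 3, Eqs. (15), (17) and (18), and $|I|\kappa\le\sqrt{|I|}\Lambda$, its drift is $\prec\Lambda(1+\delta Y)\sqrt{|I|}\,\Omega$. This proves $\mathsf H(1+\delta Y)$.

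Since $\delta$ is a negative power of $N$, a fixed number of iterations gives $\mathsf H(1)$. Optimizing $\omega$, we obtain for all $t'\le t$

$$
X(t')\prec\kappa e^{\varphi_+},\qquad\|g(t')\|_2\prec\kappa e^{\varphi_+},\qquad\mathcal DX(t')\prec\delta\Lambda\kappa e^{\varphi_+}.\tag{20}
$$

Our assumptions are invariant under reflection of the array, with $\theta\to-\theta$ and $A_+\leftrightarrow A_-$. Each field is therefore bounded by its own gain:

$$
E_\alpha\prec\kappa e^{\varphi_+},\qquad\tilde E_\alpha\prec\kappa e^{\varphi_-}.\tag{21}
$$

### D. Removing the truncation

For $t\le T$, Eq. (21) gives $\Phi_\alpha\prec\kappa N^{\xi_0/2}$. By Eq. (3) and Lemma 1, $\mathcal L^\dagger Q\prec\Lambda\sqrt MN^{\xi_0/2}+N$. Lemma 2 then gives

$$
Q\prec\sqrt N+\sqrt M\,N^{\xi_0/2}\prec\delta M .
$$

Thus $\operatorname{Tr}(\tilde\rho\,1_{Q=M})\le M^{-2k}\|Q^k\Psi\|^2\prec\delta^{2k}$ for every $k$, so $\operatorname{Tr}\mathcal J$ is smaller than any power of $1/N$. The same is true of the trace norm of $\rho-\tilde\rho=\int_0^te^{(t-t')\mathcal L}\mathcal J\,dt'$. From now on we may identify $\rho$ with $\tilde\rho$ and omit $\mathcal J$.

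Let $\varphi=\max(\varphi_+,\varphi_-)$. Since $|\langle\sigma^+_\alpha\Phi_\alpha\rangle|\le\sqrt{p_\alpha}\,\|\Phi_\alpha^\dagger\Psi\|$, Eq. (3) gives $\dot p_\alpha\prec1+\sqrt{p_\alpha}\,\kappa e^\varphi$. Integrating and using Eq. (10),

$$
\max_{t'\le t}p_\alpha(t')\prec N^{-\nu}+e^{2\varphi}/N\le2\delta^4.\tag{22}
$$

Substituting this into the bound on $\dot p_\alpha$ proves Eq. (8).

### E. The emission rate

Assume now the condition preceding Eq. (9), and write $\mathcal G=e^{\varphi_+(\alpha,t)}$. For $t'\le t$ we then have $p_\alpha\prec\mathcal G^2/N$ and $\tilde E_\alpha\prec N^{-\epsilon_1/2}\kappa\mathcal G$.

For jump operators $L_n$, the product rule reads

$$
\mathcal L^\dagger(AB)=(\mathcal L^\dagger A)B+A\mathcal L^\dagger B+\sum_n[L_n^\dagger,A][B,L_n].
$$

Take $A=(\sum f_\beta u_\beta)^\dagger$ and $B=\sum g_\beta u_\beta$. Emission does not contribute to the last term, which equals

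$$
\bar n\sum_{\beta\beta'}g_\beta\hat\gamma_{\beta\beta'}f^*_{\beta'}\sigma^z_\beta\sigma^z_{\beta'}+O\Big(\sum_\beta|f_\beta g_\beta|\Big),\qquad\hat\gamma_{\beta\beta'}=e^{-i\theta_\beta}\gamma_{\beta\beta'}e^{i\theta_{\beta'}}.\tag{23}
$$

*Field correlations.* Let $g$ be the row vector in Eq. (19), and let $f$ be the same vector with final time $t'\le t$. We differentiate $\langle AB\rangle$ on $[0,t']$ and discard terms of size $O(N^{-c}\Lambda\kappa^2\mathcal G^2)$. By Eq. (20), the two drift terms and the dephasing term are of this size. By Eq. (22), so is the error made in replacing $\sigma^z_\beta\sigma^z_{\beta'}$ by $1$.

Up to a matrix of norm $O(\ln N)$, we have $\hat\gamma=W+W^\dagger+\tilde W+\tilde W^\dagger$, where $\tilde W_{\beta\beta'}=A_-w_{\beta'-\beta}e^{-2i(\theta_\beta-\theta_{\beta'})}$ for $\beta'>\beta$ and zero otherwise. For an admissible row vector $f'$, Eqs. (5) and (16) give $\|f'\tilde W\|_2\prec\kappa\|f'\|_2$. The vectors $g$ and $f$ are combinations of rows of $W$ with coefficients $U_j$. Hence $\|g\tilde W\|_2$ and $\|f\tilde W\|_2$ are $\prec\kappa^2\mathcal G$, by Eq. (14). The $\tilde W$ terms thus contribute $\prec\kappa^3\mathcal G^2=N^{-1/2}\Lambda\kappa^2\mathcal G^2$ and can be discarded.

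What remains is $\bar n\,g(W+W^\dagger)f^\dagger$, which is the time derivative of $-\bar n\,gf^\dagger$. At time zero, $\langle AB\rangle=gf^\dagger$. At time $t'$, the vector $f$ is a row of $W$, so $gf^\dagger\prec\kappa^2\mathcal G$. Therefore, at time $t'$,

$$
\langle E^\dagger_\alpha X(t')\rangle=(1+\bar n)\sum_{j=1}^{\alpha-1}\dot U_j(t)\dot U_j^*(t')+O(N^{-c}\kappa^2\mathcal G^2).\tag{24}
$$

*Qubit–field correlations.* The average $\langle u^\dagger_\alpha X(t')\rangle$ vanishes at $t'=0$, and

$$
\frac d{dt'}\langle u^\dagger_\alpha X\rangle=\langle E^\dagger_\alpha X\rangle+\langle S^\dagger_\alpha X\rangle+\langle(\mathcal DX)u^\dagger_\alpha\rangle+\langle[u^\dagger_\alpha,\mathcal DX]\rangle+\text{term (23)}.
$$

Each of the last four terms is $O(N^{-c}\kappa^2\mathcal G^2)$:

- The second is at most $\|S_\alpha\Psi\|\|X\Psi\|$, and $\|S_\alpha\Psi\|\prec\kappa\mathcal G\sqrt{p_\alpha}+\kappa e^{\varphi_-}+1$.
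- The third is $\prec\delta\Lambda\kappa\mathcal G\cdot\mathcal G/\sqrt N=\delta\kappa^2\mathcal G^2$.
- The operator $X$ does not act on qubit $\alpha$. The fourth and fifth are therefore at most $C\sum_\beta|g_\beta|(|K_{\beta\alpha}|+|K_{\alpha\beta}|)\prec\kappa^2\mathcal G$.

We integrate up to $t'=t$ and use Eq. (24), noting that $\kappa^2/\Lambda=N^{-s}$. By Eq. (3), $\mathcal R_\alpha$ differs from $2\operatorname{Re}\langle u^\dagger_\alpha E_\alpha\rangle$ by terms $\prec1+N^{-s}\mathcal Ge^{\varphi_-}$. Hence

$$
\mathcal R_\alpha(t)=(1+\bar n)\frac d{dt}\sum_{j=1}^{\alpha-1}|U_j(t)|^2+O(N^{-s-c}\mathcal G^2).\tag{25}
$$

### F. Asymptotic evaluation

Our condition implies $\alpha\ge cN$. By Eq. (14), the terms with $j<\alpha/2$ contribute $\prec N^{-s}e^{2\varphi_+(\alpha/2,t)}$, which is negligible. For the others, Eq. (13) gives

$$
U_j(t)=\sum_{n=1}^j\frac{(at)^n}{n!\,\Gamma(n\nu)}\,\frac{\Gamma(j-ns)}{\Gamma(j-n+1)} .
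$$

For $n\le\sqrt j$, the last ratio is $j^{n\nu-1}[1+O(n^2/j)]$. For larger $n$ it lies between $0$ and $j^{n\nu-1}$, so the same estimate holds, also for the absent terms $n>j$.

We now use Wright's expansion [16]. For fixed $\nu>0$ and $\beta$, as $|y|\to\infty$ with $|\arg y|\le\pi/4$,

$$
\mathcal W_\beta(y):=\sum_{n\ge0}\frac{y^n}{n!\,\Gamma(n\nu+\beta)}\sim\frac{Z^{1/2-\beta}e^{(1+1/\nu)Z}}{\sqrt{2\pi(1+\nu)}},\qquad Z=(\nu y)^{\frac1{1+\nu}}.\tag{26}
$$

With $y=atj^\nu$, we have $(1+1/\nu)\operatorname{Re}Z=\varphi_+(j,t)$. The errors in $jU_j\simeq\mathcal W_0(y)$ and $jt\dot U_j\simeq y\mathcal W_\nu(y)$ are at most

$$
\frac Cj\sum_n\frac{n^3|y|^n}{n!\,\Gamma(n\nu)}\prec\frac{e^{\varphi_+(j,t)/c_\psi}}N\le N^{1/\sqrt3-1},
$$

because $c_\psi\ge\sqrt3/2$. They are negligible, so

$$
|U_j|^2\sim\frac{|Z|\,e^{2\varphi_+(j,t)}}{2\pi(1+\nu)j^2},\qquad\frac d{dt}|U_j|^2\sim\frac{2\operatorname{Re}Z}{\nu t}|U_j|^2 .
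$$

The exponent has slope $\partial_j(2\varphi_+)=2\operatorname{Re}Z/j$, which is of order $\ln N/N$. The sum in Eq. (25) is therefore dominated by $j=\alpha[1-o(1)]$, and its derivative is asymptotic to $\alpha|U_\alpha|^2/(\nu t)$. Inserting $|Z|=\nu\varphi_+/[(1+\nu)c_\psi]$ gives Eq. (9). This expression is at least $cN^{-s}\mathcal G^2/(\ln N)^\nu$, so it dominates the error in Eq. (25). The theorem is proved. ∎

## IV. Solid-state baths

In this Section, we turn the theorem into a test of the bath. A bath with a reciprocal susceptibility generates real symmetric matrices $J$ and $\gamma$ [4], and hence $|A_+|=|A_-|$. Unequal amplitudes therefore certify a non-reciprocal response. Undamped waves in one and two dimensions correspond to $s=0$ and $s=1/2$, respectively.

We first check Eq. (5). Let $\theta_\alpha=kx_\alpha$ and $x_\alpha=\alpha a_q+d_\alpha$, where the displacements $d_\alpha$ are independent and identically distributed, with $|d_\alpha|\le a_q/3$. If $ka_q\notin\pi\mathbb Z$, the mean of every interval sum has modulus at most $1/|\sin ka_q|$. Hoeffding's inequality and a union bound over the intervals then give Eq. (5) with probability at least $1-1/N$. The same argument covers independent, uniformly distributed phases. The results below hold for each such sample, without disorder averaging.

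**Contrast.** Let $t=\xi^{1+\nu}t_N$, with $s<\xi<1$ fixed. Then, uniformly in the amplitudes,

$$
\mathcal C:=\frac{\mathcal R_N-\mathcal R_1}{\mathcal R_N+\mathcal R_1}=\tanh\!\left[\frac{\xi}{2}\,\frac{b_+-b_-}{\max b_\pm}\,\ln N\right]+o(1).\tag{27}
$$

To see this, take $b_+\ge b_-$. The argument of the hyperbolic tangent is $\Delta=\varphi_+(N,t)-\varphi_-(N,t)$. Since $\varphi_\pm(1,t)\to0$, Eq. (9) applies at $\alpha=N$ and gives $\mathcal R_N=N^{\xi-s+o(1)}$. There are two cases:

- If $2\varphi_-(N,t)\ge\frac12(s+\xi)\ln N$, the mirror formula applies at $\alpha=1$. Then $\mathcal R_1/\mathcal R_N\sim[1-2\Delta/(\xi\ln N)]e^{-2\Delta}=e^{-2\Delta}+o(1)$.
- Otherwise, Eq. (8) gives $\mathcal R_1/\mathcal R_N\to0$, and $e^{-2\Delta}\to0$ as well.

Equation (27) follows in both cases. For fixed amplitudes, it gives

$$
\lim_{N\to\infty}\mathcal C=\operatorname{sgn}\big(|A_+|-|A_-|\big).\tag{28}
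$$

One-sided emission thus requires no cancellation between coherent and dissipative couplings. Conversely, the disorder allowed above cannot mimic non-reciprocity in this limit. Temperature, dephasing and detunings drop out of Eq. (27).

**Peak rates.** For fixed amplitudes,

$$
\sup_{t\ge0}|\mathcal R_N-\mathcal R_1|=N^{1-s+o(1)}\quad\text{if }|A_+|\ne|A_-|,\tag{29}
$$

$$
\sup_{t\ge0}\sum_\alpha\mathcal R_\alpha=N^{2-s+o(1)}\quad\text{in all cases}.\tag{30}
$$

The upper bounds hold in every state, since Eq. (3) gives $\|\mathcal L^\dagger q_\alpha\|\le CN^{1-s}$. For the lower bound in Eq. (29), use Eq. (28) and the rate $N^{\xi-s+o(1)}$ at the favored end, and let $\xi\to1$.

For Eq. (30), take $b_+\ge b_-$ and a small $\epsilon>0$. Equation (9) gives $\mathcal R_\alpha\ge N^{\nu-3\epsilon}$ for $\alpha\ge(1-\epsilon)N$ and $1-2\epsilon\le t/t_N\le1-\epsilon$. Since all $p_\alpha\ge0$, the mean of $Q$ at time $(1-\epsilon)t_N$ is at least $\epsilon^2t_NN^{1+\nu-3\epsilon}$. The total rate $d\langle Q\rangle/dt$ must then have reached $\epsilon^2N^{2-s-3\epsilon}$.

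Equation (30) shows that free decay from the inverted state, with all coherent interactions retained, attains the exponent of the state-independent bounds of Refs. [13,14]. For a waveguide with uniformly random phases, it proves the exponent $2$ found in the simulations of Ref. [12].

## V. Ferromagnetic bath

In this Section, we apply the results to nitrogen-vacancy centers above a ferromagnetic film with DM interactions. We take the couplings given in Ref. [4] for a small qubit–film distance. With $x=x_\alpha-x_\beta$, and using Hermiticity for $x<0$, they read

$$
K_{\alpha\beta}=\frac{\gamma_0}2e^{ix/\lambda_0}\left[H^{(1)}_0\!\Big(\frac{|x|}{\lambda_1}\Big)+i\eta\,\operatorname{sgn}(x)\,H^{(1)}_1\!\Big(\frac{|x|}{\lambda_1}\Big)\right],\qquad\eta=\frac{2\lambda_0\lambda_1}{\lambda_0^2+\lambda_1^2}.\tag{31}
$$

Here $\gamma_0$ is the single-qubit rate, $H^{(1)}_n$ are Hankel functions, and $1/\lambda_1$ is the radius of the resonant magnon contour. The shift $1/\lambda_0$ of that contour is proportional to the DM constant, so $\eta$ vanishes only without DM interactions.

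The factor $e^{ix/\lambda_0}$ is removed by a local rephasing. It generates anti-symmetric couplings but no asymmetry in the emission, which depends on the DM shift through $\eta$ and $\lambda_1$.

The large-argument expansion of the Hankel functions [17] gives Eq. (4), also for the displaced positions of Sec. IV, with

$$
s=\tfrac12,\qquad\theta_\alpha=\frac{x_\alpha}{\lambda_1},\qquad A_\pm=\gamma_0(1\pm\eta)\sqrt{\frac{\lambda_1}{2\pi a_q}}\;e^{-i\pi/4}.
$$

The theorem therefore applies whenever $a_q/\lambda_1\notin\pi\mathbb Z$. The end-to-end gain exponents and the delay time are

$$
\varphi_\pm=\frac{3\sqrt3}4\left[(1\pm\eta)^2(\gamma_0t)^2\frac{N\lambda_1}{a_q}\right]^{1/3},\qquad
\gamma_0t_N=\frac1{1+|\eta|}\Big(\frac{2\ln N}{3\sqrt3}\Big)^{3/2}\sqrt{\frac{a_q}{N\lambda_1}} .\tag{32}
$$

At $t=\xi^{3/2}t_N$, with $1/2<\xi<1$, the contrast is

$$
\mathcal C=\operatorname{sgn}(\eta)\tanh\!\left\{\frac\xi2\left[1-\Big(\frac{1-|\eta|}{1+|\eta|}\Big)^{2/3}\right]\ln N\right\}+o(1).\tag{33}
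$$

For weak non-reciprocity, the argument is $\frac23\xi|\eta|\ln N$ to leading order in $\eta$. By Eq. (29), the asymmetry $\delta_{1,N}=(\mathcal R_1-\mathcal R_N)/\gamma_0$ studied in Ref. [4] obeys

$$
\sup_t|\delta_{1,N}|=N^{1/2+o(1)}\qquad\text{for every }\eta\ne0 .\tag{34}
$$

We complement these asymptotic results with a formula valid for every $N$. Take identical qubits with $\bar n=\gamma^d_\alpha=0$. At $t=0$, Eq. (2) gives $d\langle\sigma^+_\alpha\sigma^-_\beta\rangle/dt=K_{\beta\alpha}+K^*_{\alpha\beta}$ for $\alpha\ne\beta$. Equation (3) then yields

$$
\dot{\mathcal R}_\alpha(0)=-\gamma_0^2+2\sum_{\beta\ne\alpha}\big(|K_{\alpha\beta}|^2+\operatorname{Re}K_{\alpha\beta}K_{\beta\alpha}\big).
$$

In a regular array, the products $K_{\alpha\beta}K_{\beta\alpha}$ cancel between the two ends. The Wronskian $J_1(y)Y_0(y)-J_0(y)Y_1(y)=2/(\pi y)$ [17] gives $|K_{\alpha\beta}|^2-|K_{\beta\alpha}|^2=2\eta\gamma_0^2\lambda_1/(\pi x)$ for $x>0$. Hence

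$$
\delta_{1,N}(t)=-\frac{4\eta\lambda_1}{\pi a_q}\Big(\sum_{j=1}^{N-1}\frac1j\Big)\gamma_0t+O(t^2).\tag{35}
$$

The initial asymmetry thus increases strictly with every added qubit, but only logarithmically. The power law (34) builds up later, through collective amplification.

## VI. Discussion and conclusions

We have derived the emission pattern of a long inverted qubit array coupled to a non-reciprocal bath, with all errors controlled. Each propagation direction amplifies its own fluctuations, and the gains are powers of $N$ whose exponents depend on the coupling amplitudes. Any fixed imbalance therefore becomes complete one-sidedness as the array grows. This replaces the numerical trend of Ref. [4] by a sharp exponent, and it extends the proposed symmetry test to warm, dephased and disordered arrays. Superradiant gain has been proposed before as an amplifier of spin signals [18]; here the amplified quantity is a property of the bath.

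The results have several limits. Equation (9) stops short of $t_N$, so it does not describe the saturated burst, and the factors $N^{o(1)}$ in Eqs. (29) and (30) are not determined. Corrections to Eq. (9) may decay only logarithmically, so it is not a quantitative formula for small arrays. Bragg-resonant arrays, and the two- and three-dimensional free-space ensembles of Ref. [14], are not covered. The limiting contrast is also blind to non-reciprocity that leaves the two far-field amplitudes equal.

Finally, the theorem concerns the Markovian model (1) with undamped couplings. A real array must be shorter than the magnon attenuation length, and magnons must cross it in a time short compared with the collective dynamics. Extending the analysis to retardation and through the saturated burst remains open.
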